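\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Deviations in max-choice preferential attachment]{Large and moderate deviations of the maximum degree in max-choice preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the logarithmic asymptotics of both tails of the maximum degree $M_n$ in the max-choice preferential attachment tree with $d$ choices, over the whole range of large and moderate deviations. This strengthens the almost sure limit theorem of Malyshkin and Paquette. For $d\geq3$, lower deviations of $M_n/n$ occur at speed $n^{1-2/d}$, with a rate function that is explicit up to one multiplicative constant. For $d=2$, lower deviations of $M_n\log n/n$ have polynomially small probability, and upper deviations have stretched exponentially small probability. The proof combines urn comparisons with counting and entropy estimates for trees of bounded degree.
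\end{abstract}
\maketitle

\section{Introduction}

A preferential attachment tree grows by joining each new vertex to an old one, picked with probability proportional to degree~\cite{BA}. Its maximum degree after $n$ steps has order $\sqrt n$~\cite{Mori}. The picture changes if the new vertex compares several candidates and takes the one of highest degree. This model was analyzed heuristically by Krapivsky and Redner~\cite{KR}, and Malyshkin and Paquette~\cite{MP} proved that a hub of linear or nearly linear degree emerges. Later work found the limiting degree distribution~\cite{HJ}, the growth exponent of the next largest degrees~\cite{M17}, and the growth of the maximum degree when the number of choices is random~\cite{M18}.

Those results concern typical behavior. Here we determine how unlikely it is for the hub to be too small or too large. Without choice, large deviations have been studied for degree counts~\cite{CS} and for the degree of a given vertex~\cite{DM}.

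We first recall the model. Fix an integer $d\ge2$ and let $P_1$ be a single edge. The tree $P_n$ has $n$ edges. To obtain $P_{n+1}$, draw $d$ vertices of $P_n$ independently, each equal to $v$ with probability $\deg v/2n$. Then attach a new leaf to a sampled vertex of largest degree, breaking ties at random. Let $M_n$ be the maximum degree of $P_n$. Put
\[
q(x)=1-(1-x/2)_+^d,\qquad x\geq 0,
\]
and let $x_*$ be the largest root of $q(x)=x$. The main theorem of~\cite{MP} states that almost surely
\begin{equation}\label{eq:MP}
\frac{M_n\log n}{n}\to4\quad(d=2),\qquad\qquad \frac{M_n}{n}\to x_*\quad(d\ge3).
\end{equation}

Set $\gamma=q'(x_*)$. For $d=2$ we have $x_*=0$. For $d=3$ we have $x_*=3-\sqrt5$ and $\gamma=3x_*/4>1/2$. For $d\ge4$ we have $x_*>0.9$, so $\gamma\le\frac d2(0.55)^{d-1}<1/2$, and we put $\sigma^2=x_*(1-x_*)/(1-2\gamma)$. Define
\[
T(n,m)=\begin{cases} n/m-\tfrac14\log n, & d=2,\\
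n^{1-2/d}\Lambda(m/n), & d\ge3,\ m\le x_*n,\end{cases}
\]
where $\Lambda(x_*)=0$ and
\[
\Lambda(x)=x^{-2/d}\exp\left(-\int_0^x\Bigl[\frac{1-2/d}{q(u)-u}-\frac{2/d}{u}\Bigr]du\right),\qquad 0<x<x_*.
\]
In the statements below, $m=m_n$ is an arbitrary sequence of integers, and $\sim$ means that the ratio tends to $1$. Our main results are as follows.

\begin{theorem}[Lower tail]\label{thm:lower}
Write $V(n,m)=-\log\Pr[M_n\le m]$.
\begin{enumerate}
\item[(i)] The following limits exist, and are positive and finite:
\[
I(k)=\lim_{n\to\infty}\frac{V(n,k)}{n}\quad(k\ge3),\qquad\qquad \kappa=\lim_{k\to\infty}k^{2/d}I(k).
\]
\item[(ii)] Let $m\to\infty$, with $m\le x_*n$ if $d\ge3$. Put
\[
R(n,m)=\begin{cases}\displaystyle\min_{m\le y\le x_*n}\Bigl\{\kappa T(n,y)+\frac{(y-m)^2}{2\sigma^2n}\Bigr\}&\text{if $d\ge4$ and $m>n/2$},\\[8pt]
\kappa T(n,m)&\text{otherwise.}\end{cases}
\]
If $R(n,m)\to\infty$, then $V(n,m)\sim R(n,m)$.
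\end{enumerate}
\end{theorem}

\begin{theorem}[Upper tail]\label{thm:upper}
There is a continuous $J:(x_*,1]\to(0,\infty)$ such that
\[
-\log\Pr[M_n\ge m]\sim nJ(m/n)
\]
whenever $x_*n<m\le n$ and $nJ(m/n)\to\infty$. As $x\downarrow x_*$,
\[
J(x)\sim\begin{cases}\kappa'e^{-4/x},&d=2,\\ \kappa'(x-x_*)^{1+3/\sqrt5},&d=3,\\ (x-x_*)^2/(2\sigma^2),&d\ge4,\end{cases}
\]
where $\kappa'\in(0,\infty)$ depends on $d$.
\end{theorem}

On the scales of~\eqref{eq:MP}, the two theorems read as follows.

\begin{corollary}\label{cor:main}
For $d=2$,
\begin{align*}
\Pr[M_n\le cn/\log n]&=n^{-\kappa(1/c-1/4)+o(1)},&&0<c<4,\\
\Pr[M_n\ge cn/\log n]&=\exp\bigl(-(\kappa'+o(1))n^{1-4/c}\bigr),&&c>4.
\end{align*}
For $d\ge3$,
\begin{align*}
\Pr[M_n\le xn]&=\exp\bigl(-(\kappa\Lambda(x)+o(1))n^{1-2/d}\bigr),&&0<x<x_*,\\
\Pr[M_n\ge xn]&=\exp\bigl(-(J(x)+o(1))n\bigr),&&x_*<x\le1.
\end{align*}
\end{corollary}

The limits~\eqref{eq:MP}, which we do not use, follow by Borel--Cantelli. For $d=2$ one applies it along $n=\lceil(1+\eps)^j\rceil$ and uses the monotonicity of $M_n$.

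The heart of the paper is the following special case of Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:delay}
Let $\tau=nm^{-2/d}$. If $m\to\infty$ and $m\le\tau^{1+1/d}$, then $V(n,m)\sim\kappa\tau$.
\end{proposition}

As observed in~\cite{MP}, a unique vertex of maximum degree evolves as an urn whose mean behavior is given by $y'=q(y/s)$. This is an urn of the type introduced by Hill, Lane and Sudderth~\cite{HLS}. For such urns Franchini~\cite{Fra} proved a large deviation principle at speed $n$, with a variational formula for the rate. The part of Theorem~\ref{thm:upper} in which $m/n$ stays away from $x_*$ is essentially his result, although we include a short proof. His rate vanishes between fixed points of the urn function, because the urn can wait near the unstable one and leave it late. A delay also produces our lower tail, but its cost cannot be read off a single urn. If one vertex is held back, another becomes the hub, so all early vertices must be held back together.

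\subsection*{Proof approach and organization}
The function $T$ is constant along solutions of $y'=q(y/s)$. One may think of $T(n,m)$ as the birth time of a vertex whose degree follows this equation and reaches $m$ at time $n$. We show that postponing the hub until then costs $\kappa$ per unit of time.

Section~\ref{sec:apriori} shows that the urn rarely crosses a solution of the differential equation. In Section~\ref{sec:words} we encode the growth of the tree by words, construct $I$ and $J$, and show that a few violations of a degree bound can be removed cheaply. Section~\ref{sec:delay} proves Theorem~\ref{thm:lower}(i) and Proposition~\ref{prop:delay} by comparing $V(n,m)$ with $V(t,k)$, where $k$ is large and fixed and $t$ has order $\tau$. Sections~\ref{sec:small} and~\ref{sec:large} finish the proofs for $d\le3$ and $d\ge4$ respectively.

\section{Discussion}

Table~\ref{tab} summarizes the deviations close to the typical value. There and below,
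\[
\beta=\frac{1-2/d}{1-\gamma}\qquad(d\geq3).
\]
The law of large numbers separates only $d=2$ from $d\ge3$, whereas the tails have three regimes. For $d=3$, partial fractions give $\beta=\frac13+\frac1{\sqrt5}$ and
\[
\Lambda(x)=x^{-2/3}\Bigl(1-\frac{x}{3-\sqrt5}\Bigr)^{\frac13+\frac1{\sqrt5}}\Bigl(1-\frac{x}{3+\sqrt5}\Bigr)^{\frac13-\frac1{\sqrt5}}.
\]

\begin{table}[ht]
\caption{Order of $-\log$ of the probability of a deviation to level $m$.}\label{tab}
\begin{tabular}{l|l|c|c}
&level $m$&below&above\\ \hline
$d=2$&$cn/\log n$&$\log n$&$n^{1-4/c}$\\
$d=3$&$x_*n\pm z$, \ $n^\gamma\ll z\ll n$&$(z/n^\gamma)^\beta$&$(z/n^\gamma)^{3\beta}$\\
$d\ge4$&$x_*n\pm z$, \ $\sqrt n\ll z\ll n$&$\min\{z^2/n,(z/n^\gamma)^\beta\}$&$z^2/n$
\end{tabular}
\end{table}

For $d\ge4$, an early delay competes with Gaussian noise accumulated at times of order $n$. The minimum in the definition of $R$ describes the crossover, which takes place when $z/n$ has order $n^{-2/(d(2-\beta))}$. It has the same form as Nagaev's crossover for sums of independent variables with stretched exponential tails~\cite{Nag}.

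The constants $\kappa$ and $\kappa'$ are obtained as limits, and we have no closed form for them. It would also be interesting to describe the tree conditioned on having a small maximum degree.

\section{\emph{A priori} estimates}\label{sec:apriori}

From now on $a=d/2\ge1$, and $(\F_n)$ is the natural filtration of the tree. Positive constants $c,C$ may change from line to line, and depend only on $d$ unless stated otherwise. The function $q$ is nondecreasing, concave and continuously differentiable, and $a-Cx\le q(x)/x\le a$.

For an integer $t\ge1$ and a real $u\ge0$, let $\Pr_{t,u}$ be the law of the \emph{urn} $(U_s)_{s\ge t}$. This is the Markov chain with $U_t=u$ which at time $s$ increases by one with probability $q(U_s/s)$, and otherwise stays put.

Suppose that a process $Z$ has $Z_t\le u$, increments in $\{0,1\}$, and conditional probability at most $q(Z_s/s)$ of increasing at time $s$. Driving $Z$ and $U$ by the same uniform variables gives a coupling with $Z\le U$. The same holds with the inequalities reversed. Two cases will be used.
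\begin{itemize}
\item The degree of a given vertex is dominated by the urn, since a vertex must be sampled in order to be chosen.
\item For $r\le t$, the sum $S^r_s$ of the $r$ largest degrees dominates the urn. Indeed, it increases whenever the sample meets a given set of $r$ vertices of largest degree. In particular, $M_s=S_s^1$ dominates the urn.
\end{itemize}

A \emph{trajectory} is a positive solution of $y'(s)=q(y(s)/s)$ on $(0,\infty)$. The ratio $x=y/s$ satisfies $sx'=q(x)-x$, so it moves monotonically towards $x_*$.

\begin{lemma}\label{lem:track}
Let $1\le t\le n$ and let $y$ be a trajectory with $y(t)\le4t$. If $d\ge4$, assume also that $|y(n)/n-x_*|\ge\rho>0$, and allow the constants to depend on $\rho$. For $0<\eps\le1/2$,
\begin{align*}
\Pr_{t,u}[U_n\ge y(n)]&\le Ce^{-c\eps^2y(t)}\quad\text{if }u\le(1-\eps)y(t),\\
\Pr_{t,u}[U_n\le y(n)]&\le Ce^{-c\eps^2y(t)}\quad\text{if }u\ge(1+\eps)y(t).
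\end{align*}
\end{lemma}

\begin{proof}
Let $z$ be either $y$ or the trajectory with $z(t)=4y(t)$. Since $q(x)/x$ decreases, $y\le z\le4y$ on $[t,\infty)$. Put $G_s=\prod_{r=t}^{s-1}(1+q'(z(r)/r)/r)\geq1$. The function $r\mapsto q'(z(r)/r)$ is bounded and monotone, so
\[
\log\frac{z(s)}{z(t)G_s^2}=\int_t^s g\Bigl(\frac{z(r)}r\Bigr)\frac{dr}r+O(1),\qquad g(x)=\frac{q(x)}x-2q'(x).
\]
Here $g$ is bounded and $g(0+)=-a<0$. For $d=3$, also $g(x_*)=1-2\gamma<0$.

Measure time by $dr/r$. The ratio $z(r)/r\in(0,16]$ spends bounded time outside any fixed neighborhood of $\{0,x_*\}$. For $d\ge4$, the ratio $y(r)/r$ keeps distance at least $\rho$ from $x_*$ on $[t,n]$. So in that case $y(r)/r$, and with it $z(r)/r$, spends bounded time outside any fixed neighborhood of $0$. In all cases $z(s)/G_s^2\le Cy(t)(s/t)^{-c}$ on $[t,n]$. Hence
\begin{equation}\label{eq:sums}
\sum_{s=t}^n\frac{z(s)}{sG_s^2}\le Cy(t),\qquad \sum_{s=t}^n\frac{z(s)}{s^2G_s}\le C\sum_{s\ge t}\frac{\sqrt{y(t)s}}{s^2}\le C.
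\end{equation}

Let $\xi_s=U_{s+1}-U_s-q(U_s/s)$, and consider the martingale $Z_s=\sum_{r=t}^{s-1}\xi_r/G_{r+1}$, stopped at time $n$ or as soon as $U_s\ge z(s)$. Its increments are bounded by $1$. By~\eqref{eq:sums}, their conditional variances sum to at most $v=Cy(t)$. Freedman's inequality~\cite{Fre} therefore gives
\begin{equation}\label{eq:freedman}
\Pr[\max_s|Z_s|\ge\lambda]\le2\exp\bigl(-\lambda^2/(2v+2\lambda)\bigr),\qquad\lambda>0.
\end{equation}
Since $|y''(s)|\le Cy(s)/s^2$, the difference $E_s=U_s-y(s)$ satisfies
\[
E_{s+1}=E_s+q(U_s/s)-q(y(s)/s)+\xi_s+O(y(s)/s^2).
\]

For the first bound take $z=y$. By concavity, $q(U_s/s)-q(y(s)/s)\le q'(z(s)/s)E_s/s$. By~\eqref{eq:sums}, $E_s/G_s\le E_t+Z_s+C$ up to the stopping time. If $U$ reaches $y$ by time $n$, then $\max Z_s\ge\eps y(t)-C$, and~\eqref{eq:freedman} gives the claim. (The claim is trivial when $\eps y(t)\leq 2C$.)

For the second bound we may assume that $u=(1+\eps)y(t)$. Take $z(t)=4y(t)$. The preceding argument, applied to $z$, shows that $U$ reaches $z$ by time $n$ with probability at most $Ce^{-cy(t)}$. While $y(s)\le U_s\le z(s)$, concavity gives $q(U_s/s)-q(y(s)/s)\ge q'(z(s)/s)E_s/s$. So $E_s/G_s\ge E_t+Z_s-C$ up to the exit time from this region. An exit through $y$ forces $\min Z_s\le-\eps y(t)+C$, and we apply~\eqref{eq:freedman} again.
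\end{proof}

\begin{corollary}\label{cor:tree}
Under the assumptions of Lemma~\ref{lem:track},
\begin{align*}
\Pr[M_n\ge y(n)\mid\F_t]&\le Cte^{-c\eps^2y(t)}&&\text{on }\{M_t\le(1-\eps)y(t)\},\\
\Pr[M_n\le y(n)\mid\F_t]&\le Ce^{-c\eps^2y(t)}&&\text{on }\{M_t\ge(1+\eps)y(t)\}.
\end{align*}
\end{corollary}

\begin{proof}
The second bound holds because $M$ dominates the urn. For the first, we may assume $y(t)\ge2$, and we take a union bound over vertices. Those of $P_t$ contribute at most $C(t+1)e^{-c\eps^2y(t)}$. The vertex born at time $s>t$ contributes at most $Ce^{-cy(s)}$. Since $q(x)/x\ge1/4$ on $(0,4]$, we have $y(s)\ge y(t)(s/t)^{1/4}$. So the latter terms sum to at most $Cte^{-cy(t)}$.
\end{proof}

\begin{corollary}\label{cor:power}
Let $t\le s$, $u>0$ and $0<\delta\le1/2$. If $w=u(s/t)^a\le s/4$, then
\[
\Pr_{t,u}\Bigl[1-\delta-C\frac ws\log\frac st<\frac{U_s}w<1+\delta\Bigr]\ge1-Ce^{-c\delta^2u}.
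\]
\end{corollary}

\begin{proof}
Consider the trajectories with $y(t)=(1\pm\delta)u$. On $[t,s]$ they satisfy $y(r)\le y(t)(r/t)^a$, and so $y(r)/r\le3w/(2s)\le3/8$. From $q(x)/x\ge a-Cx$ we then get $y(s)\ge y(t)(s/t)^{a-Cw/s}$. Apply Lemma~\ref{lem:track} with $\eps=\delta/2$ and $\rho=1/2$.
\end{proof}

\section{Deviations at speed $n$}\label{sec:words}

Fix $k\ge3$, and let $N=(N_1,\dots,N_{k-1})$ count the vertices of degrees $1,\dots,k-1$. Record the step from $P_s$ to $P_{s+1}$ by the letter $j$ if the chosen vertex has degree $j<k$, and by a star otherwise. We say that this letter is read at time $s$. With the convention $e_k=0$, the letter $j$ adds $e_1-e_j+e_{j+1}$ to $N$, and a star adds $e_1$. As in~\cite{HJ}, the letter $j$ has conditional probability $f_j(N)/(2s)^d$, where
\[
f_j(N)=\Bigl(\sum_{i\le j}iN_i\Bigr)^d-\Bigl(\sum_{i<j}iN_i\Bigr)^d\ge N_j^d.
\]
What matters is that $f_j$ is homogeneous of degree $d$ and has nonnegative coefficients. The number of stars read before time $t$ is
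\[
X_t(k)=\sum_{v\in P_t}(\deg v-k)_+,
\]
and it vanishes exactly when $M_t\le k$.

\begin{lemma}\label{lem:prepare}
Let $L\ge2$ be a power of $2$. With probability at least $e^{-CL}$, the tree $P_{2L-3}$ consists of $L$ leaves and $L-2$ vertices of degree $3$. Moreover, there is a deterministic $\ell\le C_kL$ such that, with probability at least $e^{-C_kL}$, we have $M_\ell\le k$ and $N_1,\dots,N_{k-1}\ge L$ at time $\ell$.
\end{lemma}

\begin{proof}
Start from a tree with at least $L$ leaves and read the word $1^L2^L\cdots(j-1)^L$, where $j\geq2$. This adds $L$ vertices of degree $j$ and $(j-2)L$ leaves, and does not change the other counts. During the run $i^L$, the successive values of $N_i$ are at least $L,L-1,\dots,1$. So if the time stays below $KL$, each run has probability at least $(L!/(2KL)^L)^d\ge(2eK)^{-dL}$.

For the first claim, start from $P_1$ and use $j=3$ repeatedly to double the number of leaves. Here $K=4$, and the costs form a geometric series. For the second claim, continue with the words for $j=2,\dots,k-1$.
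\end{proof}

In the next lemma it is essential that $C$ does not depend on $k$.

\begin{lemma}\label{lem:surgery}
For integers $k\geq3$ and $1\le h\le t$,
\[
\Pr[X_t(k)\le h]\le(et/h)^{Ch}\,\Pr[M_t\le k].
\]
\end{lemma}

\begin{proof}
Let $L$ be the power of $2$ in $[h+2,2h+4)$, and let $\ell=2L-3$, so that $2h+1\le\ell\le9h$. Let $B$ be the first event of Lemma~\ref{lem:prepare}.

Take a word $w$ of length $t-1$ which has positive probability and contains $i\le h$ stars. Delete the stars to obtain $w'$, and read $w'$ from time $\ell$ on the event $B$. The $L-2\geq h$ extra leaves make up for the deleted stars. So before each letter of $w'$, the vector $N$ is coordinatewise at least what it was before the corresponding letter of $w$. A letter formerly read at time $s$ is now read no later than time $s+\ell$. Hence
\[
\Pr[w'\mid B]\ge\Pr[w]\prod_{s<t}\Bigl(\frac s{s+\ell}\Bigr)^d\ge\binom{t+\ell}\ell^{-d}\Pr[w].
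\]
The new history has no stars and ends at time $\ell+t-1-i\ge t$, so it lies in $\{M_t\le k\}$. For fixed $i$, distinct words $w'$ give disjoint events, and each comes from at most $\binom ti$ words $w$. Thus
\[
\Pr[X_t(k)\le h]\le e^{CL}\binom{t+\ell}\ell^d\sum_{i\le h}\binom ti\;\Pr[M_t\le k].
\]
Finally, $\binom{t+\ell}{\ell}\le(2et/h)^{9h}$ and $\sum_{i\le h}\binom ti\le(et/h)^h$.
\end{proof}

To construct $I$ and $J$ we use the method of types (see~\cite[Section~2.1]{DZ}). Consider any chain on $\mathbb Z_+^p$ which starts at time $1$ with all coordinates at most $2$, and is driven by letters as follows. For $j$ in a finite set $\mathcal A$, the letter $j$ adds a fixed vector of $\{-1,0,1\}^p$ to the state $N$. At time $s$ it has probability $f_j(N)/(2s)^d$, where $f_j$ is a homogeneous polynomial of degree $d$ with nonnegative coefficients. There may also be letters outside $\mathcal A$.

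\begin{lemma}\label{lem:types}
Let $L\ge2$ and $r\ge1$ be integers. Let $\pi$ be the probability that the first $L^2$ letters form a word in a given set $\mathcal W\subset\mathcal A^{L^2}$. Suppose that at a time $\ell\le KrL$ all coordinates are at least $4rL$. Then, with conditional probability at least $(\pi e^{-C'L\log L})^r$, the next $rL^2$ letters are a rearrangement of $r$ copies of a word in $\mathcal W$. Here $C'$ depends only on $d$, $K$ and $|\mathcal A|$.
\end{lemma}

\begin{proof}
Assume $\pi>0$. Cut each word of $\mathcal W$ into $L$ blocks of length $L$. Its type is the array $(c_{ij})$, where $c_{ij}$ counts the letters $j$ in block $i$. Fix a type for which the words of $\mathcal W$ of that type have total probability at least $\pi(L+1)^{-|\mathcal A|L}$. The type determines the state $N^i$ at the start of block $i$, and during that block the state is at most $N^i+L\mathbf 1$. Therefore
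\[
\pi(L+1)^{-|\mathcal A|L}\le Z\prod_{s=1}^{L^2}(2s)^{-d},\qquad Z=\prod_{i}\Bigl(L!\prod_j\frac{f_j(N^i+L\mathbf 1)^{c_{ij}}}{c_{ij}!}\Bigr).
\]
From time $\ell$, read any word with $L$ blocks of length $rL$ and type $(rc_{ij})$. There are at least $\prod_i(L!/\prod_jc_{ij}!)^r$ such words. During block $i$ the state is at least
\[
4rL\mathbf 1+r(N^i-N^1)-rL\mathbf 1\ge r(N^i+L\mathbf 1).
\]
The $s$-th group of $r$ consecutive letters is read no later than time $r(s+KL)$. By monotonicity and homogeneity, these words have total probability at least
\[
\Bigl(Z\prod_{s=1}^{L^2}\bigl(2(s+KL)\bigr)^{-d}\Bigr)^r.
\]
The lemma follows, since $\prod_{s\le L^2}(1+KL/s)\le e^{KL(1+2\log L)}$.
\end{proof}

\begin{lemma}\label{lem:I}
For $k\ge3$, the limit $I(k)=\lim_n V(n,k)/n$ exists and is finite.
\end{lemma}

\begin{proof}
The function $V(\cdot,k)$ is finite and nondecreasing. Apply Lemma~\ref{lem:prepare} with the power of $2$ in $[4rL,8rL)$. Then apply Lemma~\ref{lem:types} with $\mathcal A=\{1,\dots,k-1\}$ and $\mathcal W=\mathcal A^{L^2}$. This gives
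\[
V(rL^2,k)\le r\bigl(V(L^2+1,k)+C_kL\log L\bigr).
\]
Divide by $rL^2$, let $r\to\infty$, and then take the lower limit in $L$. By monotonicity we obtain $\limsup V(n,k)/n\le\liminf V(n,k)/n$, and both are finite.
\end{proof}

\begin{lemma}\label{lem:J}
The limit $J(x)=-\lim_n\frac1n\log\Pr[M_n\ge xn]$ exists, and is finite and continuous on $(0,1]$.
\end{lemma}

\begin{proof}
Start the urn from $U_1=1$. By domination and a union bound,
\[
\Pr[U_n\ge xn]\le\Pr[M_n\ge xn]\le(n+1)\Pr[U_n\ge xn].
\]
Let $\overline J(x)$ and $\underline J(x)$ be the upper and lower limits of $-\frac1n\log\Pr[U_n\ge xn]$. Both are nondecreasing, and both equal $-\log q(1)$ at $x=1$. They are continuous at $1$, because $\Pr[U_n\ge(1-\delta)n]\le(e/\delta)^{\delta n}q(1)^{(1-\delta)n-1}$.

Next, $\Pr[U_{n+\ell}\ge xn+\ell]\ge q(x)^\ell\,\Pr[U_n\ge xn]$. Hence
\[
\overline J\Bigl(\frac{x+\delta}{1+\delta}\Bigr)\le\overline J(x)-\delta\log q(x),\qquad\delta>0,
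\]
and $\overline J$ is continuous on $(0,1)$. It remains to show that $\overline J(x')\le\underline J(x)$ for $x'<x$.

The chain $N=(U_s,s-U_s)$ fits Lemma~\ref{lem:types}. Staying put has weight $(N_1+2N_2)^d$, and increasing has weight $(2N_1+2N_2)^d-(N_1+2N_2)^d$. Prescribe $4rL$ increases followed by $4rL$ stays. Each of these steps has probability at least $2^{-d}$. Then apply the lemma with $L=\lceil\sqrt t\,\rceil$ and $\mathcal W=\{U_t\ge xt\}$ to get
\[
\Pr[U_{r(L^2+9L)}\ge rxt]\ge\bigl(\Pr[U_t\ge xt]\,e^{-CL\log L}\bigr)^r.
\]
Let $r\to\infty$, and then let $t\to\infty$ along a sequence attaining $\underline J(x)$.
\end{proof}

\section{Delaying the hub}\label{sec:delay}

Throughout this section, $\tau=nm^{-1/a}$ and $1\le m\le\tau^{1+1/d}$. Put $b(s)=(s/\tau)^a$. Then
\begin{equation}\label{eq:dilute}
b(n)=m,\qquad n\le\tau^3,\qquad b(s)/s\le m/n\le\tau^{-1/d}\quad(s\le n).
\end{equation}
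We first show that once all degrees lie a little below $b$, it is cheap to keep them below $b$.

\begin{lemma}\label{lem:extend}
Let $0<\eps<1$. If $k$ and $\tau$ are large enough in terms of $d$ and $\eps$, and $m\ge2k$, then
\[
V(n,m)\le V(t_0,k)+\eps\tau,\qquad\text{where } t_0=\bigl\lceil((1+\eps)k)^{1/a}\tau\bigr\rceil.
\]
\end{lemma}

\begin{proof}
We claim that for integers $3\le k<k'$ and $t\le s\le2t$, on the event $\{M_t\le k\}$,
\begin{equation}\label{eq:block}
-\log\Pr[M_s\le k'\mid\F_t]\le Ctk'\,\Pr_{t,k}[U_s\ge k'].
\end{equation}
In a tree with $r$ edges, $\sum_v(\deg v-1)=r-1$. So the vertices of degree at least $3$ have total degree at most $3r/2$. Consequently the probability $p$ of choosing a vertex of degree at most $2$ is always at least $4^{-d}$. Let $\pi$ be the probability of choosing a vertex of degree $k'$.

Define a law $Q$ for the evolution from $P_t$ to $P_s$ by modifying each step. Vertices of degree $k'$ are never chosen, and the probabilities of vertices of degree at most $2$ are multiplied by $1+\pi/p$. The relative entropy of one step is $(p+\pi)\log(1+\pi/p)\le4^d\pi$. Since $Q[M_s\le k']=1$, Jensen's inequality bounds the left side of~\eqref{eq:block} by the total relative entropy, which is at most $4^d\,\E_Q\sum\pi$.

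Let $Y$ be the number of vertices of degree $k'$ in $P_s$. Under $Q$ such vertices keep their degree, so $\pi\le ak'Y/t$ at each of the at most $t$ steps. Also, under $Q$ the process $\max(\deg v,k)$ is dominated by the urn for every vertex $v$, where unborn vertices have degree $0$. Hence $\E_QY\le(s+1)\Pr_{t,k}[U_s\ge k']$, which proves~\eqref{eq:block}.

Now let $t_i=\min(2^it_0,n)$, and let $i_*$ be the first index with $t_{i_*}=n$. Define
\[
k_0=k,\qquad k_{i+1}=\bigl\lceil(1+k_i^{-1/4})\,k_i\,(t_{i+1}/t_i)^a\bigr\rceil .
\]
For $i<i_*$ we have $k_i\ge2^ik$ and $t_i\le C\tau k_i$. For large $k$ this gives $\prod_{i<i_*}(1+2k_i^{-1/4})\le1+\eps$. So $k_i\le(1+\eps)k(t_i/t_0)^a\le b(t_i)$ for all $i\le i_*$, and in particular $k_{i_*}\le m$.

By~\eqref{eq:dilute}, Corollary~\ref{cor:power} applies on $[t_i,t_{i+1}]$ with $u=k_i$ and $\delta=k_i^{-1/4}$. Using~\eqref{eq:block} on each of these intervals, we obtain
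\[
V(n,m)-V(t_0,k)\le C\tau\sum_{i<i_*}k_i^2e^{-c\sqrt{k_i}}\le\eps\tau. \qedhere
\]
\end{proof}

For the opposite direction we follow the averages
\[
A^r_s=\frac{S^r_s}{r\,b(s)}.
\]
They are nonincreasing in $r$, and $A^1_n=M_n/m$. Let $r\le t\le s\le n$ with $rb(s)\le s/8$, and let $1\le\alpha\le2$ and $0<\delta\le1$. Since $S^r$ dominates the urn, Corollary~\ref{cor:power} with $u=\alpha rb(t)$ shows that on $\{A^r_t\ge\alpha\}$,
\begin{equation}\label{eq:step}
\Pr\Bigl[A^r_s<\alpha-\delta-C\frac{rb(s)}s\log\frac st\Bigm|\F_t\Bigr]\le Ce^{-c\delta^2rb(t)}.
\end{equation}

\begin{lemma}\label{lem:takeoff}
For $0<\eps\le1$ there are $c_\eps\in(0,1)$ and $C_\eps$ such that the following holds for large $\tau$. If $1\le r\le t\le n$ and $\mu=rb(t)\le c_\eps t$, then
\[
\Pr[M_n\le m\mid\F_t]\le C_\eps e^{-c_\eps\mu}\quad\text{on }\{A^r_t\ge1+\eps\}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu\ge1$. We follow fewer and fewer vertices, so that their total degree grows while their share of all degrees stays small. Let $t_i=\min(2^it,n)$, and let $i_*=O(\log\tau)$ be the first index with $t_{i_*}=n$. Put
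\[
r_i=\lceil2^{-(a-1/2)i}r\rceil,\qquad\delta_i=2^{-i/8}\eps/50.
\]
By~\eqref{eq:dilute}, for $i<i_*$,
\[
r_ib(t_i)\ge2^{i/2}\mu,\qquad\frac{r_ib(t_{i+1})}{t_{i+1}}\le C2^{-i/2}\frac\mu t+\tau^{-1/d}.
\]
Apply~\eqref{eq:step} successively on $[t_i,t_{i+1}]$ with $r_i$ and $\delta_i$, using $A^{r_{i+1}}\ge A^{r_i}$ between applications. The total loss in $\alpha$ is at most $\eps/4+C\mu/t+C\tau^{-1/d}\log\tau$. This is less than $\eps$ if $c_\eps$ is small and $\tau$ is large. So $A^1_n>1$, except with probability at most $\sum_{i\geq0}C\exp(-c\eps^22^{i/4}\mu)\le C_\eps e^{-c_\eps\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
At time $t=\lfloor\tau/2\rfloor$ we have $c\le b(t)\le1/2$. All degrees are at least $1$, so $A^r_t\ge2$. Lemma~\ref{lem:takeoff} with $\eps=1$ and $r=\lfloor c_1t\rfloor$ gives $V(n,m)\ge c\tau$ for large $\tau$. Taking $m=k$ fixed, we get $k^{1/a}I(k)\ge c$.

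Letting $n\to\infty$ with $m$ fixed in Lemma~\ref{lem:extend}, we get
\[
m^{1/a}I(m)\le(1+\eps)k^{1/a}I(k)+\eps
\]
for all large $k$ and all $m\ge2k$. Thus the upper limit of $k^{1/a}I(k)$ is finite and does not exceed its lower limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
Note that $\tau\to\infty$. Lemma~\ref{lem:extend}, with $k$ large and fixed, gives $\limsup V(n,m)/\tau\le(1+\eps)k^{1/a}I(k)+\eps$. Hence $\limsup V(n,m)/\tau\le\kappa$.

For the converse, we look for a time at which the excess above $b$ is small enough for Lemma~\ref{lem:surgery}. Put
\[
\lambda_j=(j!)^2,\qquad\eta_j=\frac1{j\log j\,\log\log j}.
\]
These sequences are chosen so that
\begin{equation}\label{eq:scales}
\eta_j\log(e\lambda_j/\eta_j)\to0,\qquad j^2\eta_j\to\infty,\qquad\sum_j\eta_j=\infty.
\end{equation}
Fix $0<\eps\le1/2$. We consider $j_0\le j\le j_1$, where $j_0$ and then $j_1$ will be chosen independently of $n$. Set
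\[
t_j=\lfloor\lambda_j\tau\rfloor,\qquad r_j=\lfloor\eta_j\lambda_j^{-a}\tau\rfloor,\qquad k_j=\lceil(1+2\eps)\lambda_j^a\rceil.
\]
Since $m\to\infty$, we have $t_{j_1+1}\le n$ for large $n$. Moreover,
\[
r_jb(t_j)\sim\eta_j\tau,\qquad r_jb(t_{j+1})\sim(j+1)^d\eta_j\tau.
\]
In particular, the limit of $\frac{r_jb(t_{j+1})}{t_{j+1}}\log\frac{t_{j+1}}{t_j}$ is as small as we wish for all $j\ge j_0$, once $j_0$ is large. Define
\[
B_j=\{A^{r_j}_{t_j}\ge1+2\eps\},\qquad D_j=\{A^{r_j}_{t_{j+1}}\ge1+\eps\}.
\]
Then
\begin{equation}\label{eq:three}
\Pr[M_n\le m]\le\sum_j\Pr[B_j^c]+\sum_j\Pr[D_j,\ M_n\le m]+\Pr\Bigl[\bigcap_j(B_j\setminus D_j)\Bigr].
\end{equation}

On $B_j^c$, the $r_j$ largest degrees at time $t_j$ have average less than $k_j$. They therefore include every degree exceeding $k_j$, and $X_{t_j}(k_j)\le S^{r_j}_{t_j}\le2\eta_j\tau$. Lemmas~\ref{lem:surgery} and~\ref{lem:I} give
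\[
\liminf_{n\to\infty}\frac{-\log\Pr[B_j^c]}\tau\ge\lambda_jI(k_j)-C\eta_j\log(e\lambda_j/\eta_j).
\]
By Theorem~\ref{thm:lower}(i) and~\eqref{eq:scales}, the right side tends to $(1+2\eps)^{-1/a}\kappa$ as $j\to\infty$. So it exceeds $(1-2\eps)\kappa$ for all $j\geq j_0$ if $j_0$ is large.

Lemma~\ref{lem:takeoff}, applied at time $t_{j+1}$, bounds the $j$-th term of the second sum by $C_\eps\exp(-c_\eps j^2\eta_j\tau)$. By~\eqref{eq:scales}, this is eventually at most $e^{-\kappa\tau}$ if $j_0$ is large. We now fix $j_0$.

Finally, \eqref{eq:step} with $\delta=\eps/2$ gives $\Pr[B_j\setminus D_j\mid\F_{t_j}]\le C\exp(-c\eps^2\eta_j\tau)$. Since $B_j\setminus D_j\in\F_{t_{j+1}}$, these bounds multiply. As $\sum\eta_j=\infty$, we can fix $j_1$ so that the last term of~\eqref{eq:three} is eventually at most $e^{-\kappa\tau}$.

The number of terms in~\eqref{eq:three} does not depend on $n$. Hence $\liminf V(n,m)/\tau\ge(1-2\eps)\kappa$, and we let $\eps\to0$.
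\end{proof}

\section{The cases $d=2$ and $d=3$}\label{sec:small}

By passing to subsequences, we may assume from now on that $m/n$ converges. In this section we suppose that $d\le3$, or that $d\ge4$ and $\lim m/n\ne x_*$. We write $y$ for the trajectory with $y(n)=m$. Corollary~\ref{cor:tree} then applies from any time $t\leq n$ with $y(t)\le4t$, with constants independent of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) in these cases]
Write $T=T(n,m)$. We have $R(n,m)\sim\kappa T$. This needs comment only when $d\ge4$ and $m>n/2$. In that case $R(n,m)=O(n^{1-1/a})$, so any minimizer is $m+o(n)$, and we use the continuity and positivity of $\Lambda$ on $(0,x_*)$. It thus suffices to show that $V(n,m)\sim\kappa T$ when $m,T\to\infty$.

We need three properties of the function $T(s,u)$.
\begin{itemize}
\item It is strictly decreasing in $u$ and constant along trajectories. For $d\ge3$ this follows from $\Lambda'/\Lambda=(1-1/a)/(x-q(x))$, and for $d=2$ from $q(x)=x-x^2/4$.
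\item It is at most $su^{-1/a}$ for $s\geq1$. For $d\ge3$ this holds because the integrand in the definition of $\Lambda$ is nonnegative.
\item If $\tau=su^{-1/a}\to\infty$ and $1\le u\le\tau^{1+1/d}$, then $T(s,u)\sim\tau$. Indeed, $u/s\to0$ and $\log s=o(\tau)$ by~\eqref{eq:dilute}, and the same integrand is bounded near $0$.
\end{itemize}

Put $m_1=T^{1+1/(2d)}$. If $m\le m_1$, then the last two properties and Proposition~\ref{prop:delay} give the result.

Suppose that $m>m_1$, and let $t=\lfloor Tm_1^{1/a}\rfloor\le n$. For fixed $\alpha>0$, the third property and Proposition~\ref{prop:delay} give
\[
T(t,\alpha m_1)\sim\alpha^{-1/a}T,\qquad V(t,\lfloor\alpha m_1\rfloor)\sim\kappa\alpha^{-1/a}T.
\]
Since $T(t,y(t))=T$, the first relation implies $y(t)\sim m_1$. As $t\le T^3$ and $T=o(m_1)$, Corollary~\ref{cor:tree} shows that for fixed small $\eps$ and large $n$,
\[
\tfrac12\Pr[M_t\le(1-2\eps)m_1]\le\Pr[M_n\le m]\le\Pr[M_t\le(1+2\eps)m_1]+Ce^{-c\eps^2m_1}.
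\]
The last term is negligible. Use the second relation and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} in these cases]
For $x>x_*$ put
\[
\theta(x)=\exp\int_1^x\frac{du}{u-q(u)},\qquad\Theta=n\,\theta(m/n).
\]
The function $\theta$ is increasing, and $s\,\theta(y(s)/s)=\Theta$ for all $s$. If $\Theta$ is large, then $t=\lfloor\Theta/\theta(2)\rfloor\le n$ satisfies $2t\le y(t)\le4t$. Since $M_t\le t$, Corollary~\ref{cor:tree} gives
\begin{equation}\label{eq:crude}
-\log\Pr[M_n\ge m]\ge c\,\Theta.
\end{equation}
In particular, $J>0$ on $(x_*,1]$ for every $d$. Together with Lemma~\ref{lem:J}, this settles the case $\lim m/n>x_*$.

Now let $d\le3$. As $x\downarrow x_*$, we have $\theta(x)=e^{4-4/x}$ for $d=2$. For $d=3$ we have $\theta(x)\sim c(x-x_*)^{1/(1-\gamma)}$, where $1/(1-\gamma)=1+3/\sqrt5>2.3$. In both cases, $\delta=(x-x_*)^{1.1}$ satisfies
\begin{equation}\label{eq:delta}
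\frac{\theta((1\pm\delta)x)}{\theta(x)}\to1,\qquad\frac{\delta^2x}{\theta(x)}\to\infty\qquad(x\downarrow x_*).
\end{equation}
Take any sequence with $m/n\to x_*$ and $\Theta\to\infty$. Let $\underline K$ and $\overline K$ be the lower and upper limits of $-\Theta^{-1}\log\Pr[M_n\ge m]$. Fix $x>x_*$ close to $x_*$, and let $t=\lfloor\Theta/\theta(x)\rfloor$. Then $t\to\infty$, $t=o(n)$ and $y(t)/t\to x$. By Corollary~\ref{cor:tree}, for large $n$,
\[
\tfrac12\Pr[M_t\ge(1+\delta)y(t)]\le\Pr[M_n\ge m]\le\Pr[M_t\ge(1-\delta)y(t)]+Cte^{-c\delta^2y(t)}.
\]
Here $c$ does not depend on $x$. Lemma~\ref{lem:J} now yields
\[
\frac{\min\{J((1-\delta)x),\,c\delta^2x\}}{\theta(x)}\le\underline K\le\overline K\le\frac{J((1+\delta)x)}{\theta(x)}<\infty.
\]
Let $x\downarrow x_*$. Each of the points $(1\pm\delta)x$ runs through a right neighborhood of $x_*$, so~\eqref{eq:delta} gives
\[
\limsup_{x\downarrow x_*}\frac{J(x)}{\theta(x)}\le\underline K\le\overline K\le\liminf_{x\downarrow x_*}\frac{J(x)}{\theta(x)}.
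\]
All four quantities are therefore equal and finite, and they are positive by~\eqref{eq:crude}. This gives the asymptotics of $J$. It also shows that $nJ(m/n)\to\infty$ is equivalent to $\Theta\to\infty$, and that in this case $-\log\Pr[M_n\ge m]\sim nJ(m/n)$.
\end{proof}

\section{The case $d\ge4$}\label{sec:large}

It remains to treat $d\ge4$ and $m/n\to x_*$. On $(0,2)$ define
\[
\phi(x)=(x-x_*)\exp\int_{x_*}^x\Bigl[\frac{1-\gamma}{u-q(u)}-\frac1{u-x_*}\Bigr]du.
\]
The singularity of the integrand at $x_*$ is removable. So $\phi$ is smooth and increasing, with $\phi'(x_*)=1$ and $(x-q(x))\phi'(x)=(1-\gamma)\phi(x)$. Put
\[
W(s,u)=s^{1-\gamma}\phi(u/s),\qquad v_n=\sigma^2n^{1-2\gamma}.
\]
Comparing the logarithmic derivatives of $\Lambda$ and $\phi$, we find a constant $\kappa_*>0$ such that
\begin{equation}\label{eq:TW}
\kappa T(s,u)=\kappa_*|W(s,u)|^\beta\qquad(0<u\le x_*s).
\end{equation}

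\begin{lemma}\label{lem:gauss}
Let $R=R_n\to\infty$ and let the integers $t=t_n$ satisfy $R=o(t)$ and $t=o(n)$. The following hold uniformly over integers $u\in[2t/3,t]$.
\begin{enumerate}
\item[(a)] On $\{M_t\le u\}$, the tree can be coupled with the urn started from $U_t=u$ so that $M_n\le U_n$, except with conditional probability at most $Ce^{-ct}$.
\item[(b)] For fixed $\alpha>0$ and either sign,
\[
\Pr_{t,u}\bigl[\pm(W(n,U_n)-W(t,u))\ge\sqrt{2\alpha Rv_n}\bigr]=e^{-(\alpha+o(1))R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the first $s\ge t$ with $U_s<3s/5$. Until time $\nu$, the increments of $U$ dominate independent Bernoulli variables of mean $q(3/5)>3/5$. By Hoeffding's inequality, summed over $s$, we get $\Pr[\nu<\infty]\le Ce^{-ct}$.

In $P_s$, any two degrees sum to at most $s+1$. So if $M_s=U_s\ge3s/5$ and $s>5$, the vertex of maximum degree is unique, and $M$ and $U$ increase with the same probability. If $M_s<U_s$, then $M_{s+1}\le U_{s+1}$ automatically. This proves (a).

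For (b), fix any sequence $u=u_n$. We have $\partial_uW=s^{-\gamma}\phi'(u/s)$ and $\partial_sW=-q(u/s)\partial_uW$. With $\xi_s=U_{s+1}-U_s-q(U_s/s)$, Taylor's formula gives, for $s<\nu$,
\begin{equation}\label{eq:taylor}
W(s+1,U_{s+1})-W(s,U_s)=s^{-\gamma}\phi'(U_s/s)\,\xi_s+O(s^{-1-\gamma}).
\end{equation}
Let $\delta=\sqrt{t/n}\to0$. Since $\gamma<1/2$, we have $|W(t,u)|\le Ct^{1-\gamma}\le C\delta n^{1-\gamma}$. By the maximal form of Azuma's inequality, outside an event of probability $Ce^{-ct}$ we have $\nu=\infty$ and $|W(s,U_s)|\le C\delta n^{1-\gamma}$ on $[t,n]$. In that case every $s\in[t,n]$ is \emph{good}, meaning that
\[
U_s\ge3s/5,\qquad\text{and}\qquad|U_s/s-x_*|\le C\delta^\gamma\ \text{ if }s\ge\delta n.
\]
Let $\zeta_s=s^{-\gamma}\phi'(U_s/s)\xi_s$ if $s$ is good. Otherwise let $\zeta_s$ be $s^{-\gamma}$ times an independent centered Bernoulli variable with parameter $x_*$. Put $Z=\sum_{s=t}^{n-1}\zeta_s$. By~\eqref{eq:taylor},
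\begin{equation}\label{eq:WZ}
W(n,U_n)-W(t,u)=Z+O(1)\quad\text{with probability at least }1-Ce^{-ct}.
\end{equation}

Fix a real $\lambda$ and put $h=\lambda\sqrt{R/v_n}$. For $s<\delta n$, Hoeffding's lemma shows that the logarithm of the conditional mean of $e^{h\zeta_s}$ lies in $[0,Ch^2s^{-2\gamma}]$. These bounds sum to $O(\delta^{1-2\gamma}R)=o(R)$. For $s\ge\delta n$ we have $hs^{-\gamma}=O(\delta^{1-\gamma})\to0$, so the same logarithm equals
\[
(1+o(1))\,\tfrac12h^2s^{-2\gamma}x_*(1-x_*),
\]
with a deterministic bound on the $o(1)$ that is uniform in $s$. Summing, $R^{-1}\log\E e^{hZ}\to\lambda^2/2$ for every $\lambda$. By the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ}, this implies
\[
R^{-1}\log\Pr\bigl[\pm Z\ge z\sqrt{Rv_n}\bigr]\to-z^2/2,\qquad z>0.
\]
Now (b) follows from~\eqref{eq:WZ}, as $Rv_n\to\infty$ and $R=o(t)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:lower}(ii)]
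Let $w=-W(n,m)$ and
\[
R=\min\Bigl\{\kappa_*w_1^\beta+\frac{w_2^2}{2v_n}\ :\ w_1,w_2\ge0,\ w_1+w_2\ge w\Bigr\}.
\]
Uniformly for $m\le y\le x_*n$, we have $W(n,y)-W(n,m)=(1+o(1))n^{-\gamma}(y-m)$. With~\eqref{eq:TW}, this gives $R\sim R(n,m)$. Also $R\le\kappa T(n,m)=o(n^{1-1/a})$. Choose integers $t$ with $\kappa\Lambda(2/3)\,t^{1-1/a}\sim3R$. Then $R=o(t)$ and $t=o(n)$.

Start the urn from $U_t=M_t$, coupled to stay below $M$, and put
\[
Y_1=\frac{\kappa_*\bigl(-W(t,M_t)\bigr)_+^\beta}R,\qquad Y_2=\frac{\bigl(W(t,M_t)-W(n,U_n)\bigr)_+^2}{2v_nR}.
\]
Fix $0<\alpha\le2$. By~\eqref{eq:TW}, $\{Y_1\ge\alpha\}=\{M_t\le u_\alpha\}$, where $u_\alpha$ is the largest integer with $\kappa T(t,u_\alpha)\ge\alpha R$. By the choice of $t$, the ratio $u_\alpha/t$ converges to a point of $(2/3,x_*)$. So Section~\ref{sec:small} gives
\begin{equation}\label{eq:Y1}
\Pr[Y_1\ge\alpha]=e^{-(\alpha+o(1))R}.
\end{equation}

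If $M_n\le m$, then $W(n,U_n)\le-w$, and so $Y_1+Y_2\ge1$ by the definition of $R$. Hence, for any fixed integer $K\geq1$,
\[
\Pr[M_n\le m]\le\Pr[Y_1\ge1]+\sum_{i=0}^{K-1}\Pr\Bigl[\frac iK\le Y_1<1,\ Y_2\ge1-\frac{i+1}K\Bigr].
\]
On $\{Y_1<1\}$ we have $M_t\ge2t/3$. By~\eqref{eq:Y1} and Lemma~\ref{lem:gauss}(b), the right side is at most $e^{-(1-1/K+o(1))R}$. Thus $\liminf V(n,m)/R\ge1$.

For the converse, let $(w_1,w_2)$ attain the minimum. Passing to a subsequence, assume that $\kappa_*w_1^\beta/R\to\alpha\in[0,1]$. Fix $0<\eps<1$ and let $u=u_{\alpha+\eps}$. For large $n$,
\[
W(t,u)\le-w_1,\qquad w_2\le\sqrt{2(1-\alpha+\eps)Rv_n}.
\]
By both parts of Lemma~\ref{lem:gauss}, on $\{M_t\le u\}$,
\[
\Pr[M_n\le m\mid\F_t]\ge\Pr_{t,u}[U_n\le m]-Ce^{-ct}\ge e^{-(1-\alpha+\eps+o(1))R}.
\]
Together with~\eqref{eq:Y1}, this gives $\limsup V(n,m)/R\le1+2\eps$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:upper}]
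Suppose that $m>x_*n$, $m/n\to x_*$ and
\[
R=\frac{(m-x_*n)^2}{2\sigma^2n}\to\infty.
\]
Then $R=o(n)$ and $W(n,m)\sim\sqrt{2Rv_n}$. Since $R^{1-\gamma}/\sqrt{Rv_n}=\sigma^{-1}(R/n)^{1/2-\gamma}\to0$, we can choose $t$ with $R=o(t)$ and $t^{1-\gamma}=o(\sqrt{Rv_n})$. This forces $t=o(n)$.

For integers $u\in[2t/3,t]$, the term $W(t,u)=O(t^{1-\gamma})$ is negligible. So Lemma~\ref{lem:gauss}(b) gives $\Pr_{t,u}[U_n\ge m]=e^{-(1+o(1))R}$. By domination and Lemma~\ref{lem:gauss}(a),
\[
\Pr[M_t\ge2t/3]\;\Pr_{t,\lceil2t/3\rceil}[U_n\ge m]\le\Pr[M_n\ge m]\le\Pr_{t,t}[U_n\ge m]+Ce^{-ct}.
\]
The first factor tends to $1$ by Theorem~\ref{thm:lower}. Hence $-\log\Pr[M_n\ge m]\sim R$.

Finally, let $x_i\downarrow x_*$. Choose $n_i$ growing so fast that $n_i(x_i-x_*)^2\to\infty$ and $-\log\Pr[M_{n_i}\ge x_in_i]\sim n_iJ(x_i)$. The relation just proved, applied along $(n_i)$, gives $J(x_i)\sim(x_i-x_*)^2/(2\sigma^2)$. This is the claimed behavior of $J$. It also shows that $nJ(m/n)\sim R$ whenever $m/n$ tends to $x_*$ from above, which completes the proof.
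\end{proof}

\end{document}
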